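\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\pr}{\pi_1^{\rm reg}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title{Finite Covers, Coregularity, \\ and Fundamental Groups of Calabi-Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

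\begin{document}

\begin{abstract}
We bound the degrees of finite crepant morphisms between Calabi-Yau pairs. Most of these morphisms do not correspond to subgroups of the orbifold fundamental group. We prove that this group controls them nevertheless: a log canonical Calabi-Yau pair has finitely many finite crepant covers if and only if $\pi_1^{\rm reg}(X,D)$ is finite. For a klt pair of absolute coregularity $c$, all such covers come, up to bounded degree, from one variety of dimension at most $c$.

For $n$-dimensional klt Calabi-Yau pairs with coefficients in a DCC set $I$, we obtain the uniform bound $\deg f\leq C(n,I)\cdot|\pi_1^{\rm reg}(X,D)|$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article compares two ways of covering a projective pair: by subgroups of its \textit{orbifold fundamental group}, and by arbitrary \textit{finite crepant morphisms}.

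The first is by now well understood for Calabi-Yau pairs. Braun and Figueroa~\cite{BF24} conjectured that $\pr(X,D)$ is virtually abelian of rank at most $2c$ if $(X,D)$ is klt of absolute coregularity $c$, and they treated the case $c\leq 3$. The conjecture has since been proved~\cite{FGSW26, BF26}. Fu and Song~\cite{FS26} obtained virtual nilpotency for log canonical pairs with $-(K_X+D)$ nef.

For the second, let $f\colon Y\to X$ be a \textit{cover}, i.e.\ a finite surjective morphism of normal varieties, and write $K_Y+D_Y=f^*(K_X+D)$. We call $f$ an \textit{effective cover} of $(X,D)$ if $D_Y\geq 0$. If $(X,D)$ is Calabi-Yau, these are exactly the finite crepant morphisms from Calabi-Yau pairs to $(X,D)$.

Over a component of $D$ with coefficient $1-\frac1m$, the ramification indices of an effective cover are \emph{at most} $m$. The \textit{orbifold covers}, given by subgroups of $\pr(X,D)$, are those whose indices \emph{divide} $m$. The difference is substantial. The Galois closure of an effective cover need not be effective. Already $(\PP^1,\frac12p_1+\frac23p_2+\frac56p_3)$ has one effective cover for each of Thurston's non-negatively curved triangulations of the sphere, and these do not have bounded degree over orbifold covers (Example~\ref{ex-thurston}). So the results above do not apply to effective covers.

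\subsection{Coregularity and effective covers}

We call a projective pair $(X,D)$ \textit{admissible} if it is log canonical with $-(K_X+D)$ nef, or if it is klt of Calabi-Yau type. Every log canonical Calabi-Yau pair is admissible.

\begin{introthm}\label{thm-finite}
Let $(X,D)$ be an admissible pair. The following are equivalent:
\begin{enumerate}
\item the group $\pr(X,D)$ is finite,
\item the effective covers of $(X,D)$ have bounded degree,
\item $(X,D)$ has finitely many effective covers up to isomorphism.
\end{enumerate}
\end{introthm}

For klt log Fano pairs, (2) follows from the boundedness of anticanonical volumes~\cite{Bir21}. That argument gives nothing when the volume is zero. The equivalence is also not formal: it fails for a log smooth klt surface with $-(K_X+D)$ big (Example~\ref{ex-big}).

If the group is infinite, the coregularity bounds the number of directions in which effective covers can grow. The next result is the analogue of the conjecture of Braun and Figueroa for all effective covers.

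\begin{introthm}\label{thm-coreg}
Let $(X,D)$ be a projective klt pair of absolute coregularity $c$. There are a contraction $X\to Z$ with $\dim Z\leq c$ and a constant $C$ with the following property. If $Y\to X$ is an effective cover and $Y\to V\to Z$ is the Stein factorization, then
$$\deg(Y/X)\leq C\cdot\deg(V/Z).$$
In particular, for $c=0$ there are only finitely many effective covers.
\end{introthm}

For klt Calabi-Yau pairs, the bound in Theorem~\ref{thm-finite} can be made uniform.

\begin{introthm}\label{thm-uniform}
For every $n$ and $\epsilon>0$ there is a constant $C(n,\epsilon)$ such that
$$\deg f\leq C(n,\epsilon)\cdot|\pr(X,D)|$$
for every effective cover $f$ of an $n$-dimensional $\epsilon$-lc Calabi-Yau pair $(X,D)$. If $X$ is rationally connected and $\pr(X,D)$ is finite, then $\deg f\leq C(n,\epsilon)$.

The same holds with a constant $C(n,I)$ for klt Calabi-Yau pairs with coefficients in a DCC set $I$.
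\end{introthm}

\subsection{Monodromy of covers with small excess}

We deduce these theorems from one statement on monodromy, which allows $D_Y$ to have a small negative part $D_Y^-$. Fix a very ample divisor $H$ on $X$ and let $n=\dim X$. The \textit{excess} of a cover $f$ is
$$\exc(f):=\frac{D_Y^-\cdot (f^*H)^{n-1}}{\deg f}.$$
It vanishes exactly when $f$ is effective.

\begin{introthm}\label{thm-main}
Let $(X,D)$ be an admissible pair and $U\subseteq X_{\rm reg}\setminus\supp D$ a dense open subset. Let $\Lambda\leqslant\pi_1(U)$ be a finitely generated subgroup with finite image in $\pr(X,D)$. For every $\eta>0$ there are $C,\delta>0$ with the following property. If a cover $f$ is \'etale over $U$ and $\exc(f)\leq\delta$, then at most $\eta\deg f$ of its sheets lie in $\Lambda$-orbits with more than $C$ elements.
\end{introthm}

The proof has three steps. In a sequence of covers, the largest covering families of subvarieties of bounded degree form fibrations, which come from a fixed intermediate cover $X'$. Bend and break on the bases then shows that the relations of $\pr(X',D_{X'})$ hold on almost all sheets. Finally, orbifold differential forms allow us to compare this group with $\pr(X,D)$.

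Several of the ideas have earlier sources. The first step adapts the chain argument behind the Shafarevich map~\cite{Cam94, Kol93}. For curves, the idea that a cover of small genus must ramify almost like an orbifold cover appears in~\cite{GT90} and~\cite{Thu98}. The use of semistability to show that inertia acts trivially on forms is close to~\cite[Lemma~2.7]{Gue26}, which treats Galois covers of reduced pairs.

We note the limits of these results. Virtual nilpotency of $\pr(X,D)$ is an input, and we give no new proof of it. The constants are not explicit. We do not classify the covers $V\to Z$ that occur in Theorem~\ref{thm-coreg}.

\section{Preliminaries}

In this section, we fix notation and collect the results that we use. We work over $\CC$. Varieties are irreducible and boundaries have rational coefficients.

\subsection{Pairs and covers}

\begin{definition}
A projective pair $(X,D)$ is \textit{Calabi-Yau} if it is log canonical and $K_X+D\sim_\QQ0$. It is of \textit{Calabi-Yau type} if there is a generalized log canonical pair $(X,B,{\bf M})$ with $B\geq D$ and $K_X+B+{\bf M}_X\sim_\QQ0$. Its \textit{absolute coregularity} is the smallest dimension of a log canonical center on a dlt modification of such an $(X,B,{\bf M})$, where the whole variety counts as a center.
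\end{definition}

These conventions follow~\cite{BF24}. Every admissible pair is of Calabi-Yau type, because a nef divisor $-(K_X+D)$ can serve as ${\bf M}$.

For a prime divisor $P\subset X$ we set
$$a_P:=1-\coeff_PD,\qquad m_P:=\lfloor 1/a_P\rfloor,$$
with $m_P=\infty$ if $a_P=0$. Let $f\colon Y\to X$ be a cover and let $E\subset Y$ be a prime divisor over $P$ with ramification index $e_E$. Then
\begin{equation}\label{eq-coeff}
\coeff_ED_Y=1-e_Ea_P.
\end{equation}
So $f$ is effective if and only if $e_E\leq m_P$ for all $E$. If $(X,D)$ is admissible and $f$ is effective, then $(Y,D_Y)$ is admissible, since finite crepant pullback preserves klt and generalized log canonical singularities.

The \textit{degree} of a closed subvariety $S\subseteq Y$ is $\deg S:=(f^*H)^{\dim S}\cdot S$. We extend it linearly to divisors. If $h\colon Y\to\bar Y$ is a morphism of covers of $X$, then $D_Y\leq h^*D_{\bar Y}$. Therefore
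\begin{equation}\label{eq-exc}
\exc(\bar Y\to X)\leq\exc(Y\to X).
\end{equation}

\subsection{Orbifold fundamental groups}

Let $U\subseteq X_{\rm reg}\setminus\supp D$ be a dense open subset. The group $\Pi:=\pi_1(U)$ is finitely generated. For a prime divisor $P\subseteq X\setminus U$, let $\gamma_P\in\Pi$ be a meridian around $P$. Then
$$\pr(X,D)=\Pi/N,$$
where $N$ is normally generated by the elements $\gamma_P^{m_P}$ with $a_P>0$.

Covers that are \'etale over $U$ correspond to transitive actions of $\Pi$ on finite sets, whose elements we call \textit{sheets}. A divisor $E$ over $P$ accounts for $\deg(E/P)$ cycles of $\gamma_P$, each of length $e_E$. By purity of the branch locus, every effective cover is \'etale over $U$.

\begin{theorem}\label{thm-groups}
Let $(X,D)$ be a projective pair.
\begin{enumerate}
\item If $(X,D)$ is log canonical and $-(K_X+D)$ is nef, then $\pr(X,D)$ is virtually nilpotent \cite[Theorem~1.3]{FS26}.
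\item If $(X,D)$ is klt of Calabi-Yau type and has absolute coregularity $c$, then $\pr(X,D)$ is virtually abelian of rank at most $2c$ \cite{BF24, FGSW26, BF26}.
\end{enumerate}
\end{theorem}

\subsection{Orbifold differential forms}

Let $Y\to X$ be a cover and $E\subset Y$ a prime divisor over $P$. At a general point of $P$, choose coordinates $z,y_2,\dots,y_n$ with $P=\{z=0\}$. For a nonzero rational covariant tensor $\sigma$ on $Y$, let $v_E(\sigma)\in\QQ$ be the least order along $E$ of its coefficients in the frame
$$z^{a_P}\frac{dz}{z},\ dy_2,\ \dots,\ dy_n.$$
Since $0\leq a_P\leq 1$, this number does not depend on the coordinates. We set $\dv_D(\sigma):=\sum_Ev_E(\sigma)E$. This divisor commutes with pullback to further covers.

If $x^{e_E}=z$, then $x,y_2,\dots,y_n$ are coordinates at a general point of $E$. For a differential form $\sigma=\sum\varphi_I\frac{dx}x\wedge dy_I+\sum\psi_J\,dy_J$ we have
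\begin{equation}\label{eq-order}
v_E(\sigma)=\min_{I,J}\{\ord_E\varphi_I-e_Ea_P,\ \ord_E\psi_J\}.
\end{equation}

The following is~\cite[Theorem~1.3]{CP19}.

\begin{theorem}\label{thm-CP}
Let $(\tilde X,\Delta)$ be a projective log smooth pair with coefficients in $[0,1]$, such that $K_{\tilde X}+\Delta$ is pseudo-effective. Let $\pi$ be an adapted Kawamata cover and $\alpha$ a movable class on $\tilde X$. Then every quotient of a tensor power of the orbifold cotangent bundle $\pi^*\Omega^1(\tilde X,\Delta)$ has non-negative degree on $\pi^*\alpha$.
\end{theorem}

\begin{lemma}\label{lem-forms}
Let $(X,D)$ be of Calabi-Yau type and let $\sigma$ be a nonzero rational $p$-form on a cover $Y$ of $X$. Then $\deg\dv_D(\sigma)\leq0$.
\end{lemma}

\begin{proof}
We may assume that $Y\to X$ is Galois with group $G$. The symmetric product $\prod_{g\in G}g^*\sigma$ descends to a nonzero rational section $s$ of ${\rm Sym}^{|G|}\Omega^p_X$. This sheaf is a direct summand of $(\Omega_X^1)^{\otimes k}$ with $k=p|G|$. By the Gauss lemma, $v_E$ is additive on symmetric products. Hence $\deg\dv_D(s)=\deg\dv_D(\sigma)$.

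Choose $(X,B,{\bf M})$ as in the definition of Calabi-Yau type. Let $\mu\colon\tilde X\to X$ be a log resolution to which ${\bf M}$ descends, and let $\tilde H$ be ample on $\tilde X$. For rational $t>0$, choose a general effective divisor $L_t\sim_\QQ{\bf M}_{\tilde X}+t\tilde H$ such that
$$\Delta_t:=\mu_*^{-1}B+{\rm Exc}(\mu)+L_t$$
is a simple normal crossing boundary. Then $K_{\tilde X}+\Delta_t$ is $\QQ$-linearly equivalent to the sum of $t\tilde H$ and an effective exceptional divisor.

Set $\alpha:=(\mu^*H)^{n-1}$, and divide all degrees on the adapted cover $\pi$ by $\deg\pi$. The $k$-th tensor power of $\pi^*\Omega^1(\tilde X,\Delta_t)$ has degree $kn^{k-1}t\,\tilde H\cdot\alpha$. Since $\mu_*\Delta_t\geq D$, the saturated rank one subsheaf spanned by $s$ has degree at least $\deg\dv_D(s)$. Theorem~\ref{thm-CP}, applied to the quotient, gives
$$\deg\dv_D(s)\leq kn^{k-1}t\,\tilde H\cdot\alpha.$$
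We conclude by letting $t$ tend to zero.
\end{proof}

\subsection{Rational curves}

We use bend and break in the following form, see~\cite{MM86} and~\cite[Theorem~II.5.8]{Kol96}.

\begin{theorem}\label{thm-MM}
Let $Z$ be a smooth projective variety and $A$ a nef divisor on $Z$. Let $C\to Z$ be a morphism from a smooth projective curve with $K_Z\cdot C<0$. Through every point of its image there is a rational curve $\ell$ with
$$A\cdot\ell\leq2\dim Z\cdot\frac{A\cdot C}{-K_Z\cdot C}.$$
\end{theorem}

\section{Fibrations in Sequences of Covers}

In this section, we attach a fibration to a sequence of covers and show that the vertical part of the boundary is negligible. The first statement does not involve $D$.

\begin{proposition}\label{prop-fibration}
Let $f_i\colon Y_i\to X$ be a sequence of covers that are \'etale over $U$. After passing to a subsequence, there are
\begin{itemize}
\item a number $b$ and a cover $X'\to X$,
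\item a smooth projective variety $Z$ with a very ample divisor $A$,
\item a dominant map $X'\dashrightarrow Z$ with irreducible general fiber, and
\item covers $Z_i\to Z$,
\end{itemize}
with the following properties. Here $\bar Y_i$ denotes the normalization of $X'$ in the field $\CC(X')\otimes_{\CC(Z)}\CC(Z_i)$.
\begin{enumerate}
\item The cover $f_i$ factors as $Y_i\to\bar Y_i\to X'\to X$, and $\deg(Y_i/\bar Y_i)\leq b$.
\item For every $k$, there are only finitely many $i$ such that the curves in $Z_i$ of $A$-degree at most $k$ have Zariski dense union.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be the largest integer with the following property: for some $b$ and infinitely many $i$, the $d$-dimensional subvarieties of $Y_i$ of degree at most $b$ have dense union. The integer $0$ has this property, so $d$ exists. We fix $b$ and keep only these $i$.

\medskip\noindent
\textit{Step 1:} In this step, we obtain the subvarieties from a fixed family on $X$.

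\medskip
Consider the $d$-dimensional subvarieties of $X$ that meet $U$ and have degree at most $b$. They form a constructible subset of a Chow variety. By generic smoothness, generic topological triviality~\cite{Ver76} and Noetherian induction, this set is a finite disjoint union of smooth varieties $T$ of the following kind. There is a locally closed subset $\cF\subseteq T\times U$ such that $\cF\to T$ is smooth and topologically locally trivial, and the fiber $F_t$ is a dense open subset of the subvariety with Chow point $t$.

Let $S\subseteq Y_i$ be a $d$-dimensional subvariety of degree at most $b$ that meets $f_i^{-1}(U)$. Then $S$ is the closure of a connected component of some $f_i^{-1}(F_t)$, and this component has degree at most $b$ over $F_t$. So for one of the finitely many $T$, some connected component $\cF_i$ of $\cF\times_XY_i$ contains such a component and dominates $Y_i$. Passing to a subsequence, we assume that $T$ does not depend on $i$.

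Let $T_i\to T$ be the finite \'etale cover given by the image of $\pi_1(\cF_i)$ in $\pi_1(T)$. The sequence
$$\pi_1(F_t)\to\pi_1(\cF)\to\pi_1(T)\to1$$
is exact. Hence $\cF_i\to T_i$ is smooth with connected fibers $F_\tau\subseteq Y_i$, and
\begin{equation}\label{eq-etale}
\cF_i\to\cF\times_TT_i
\end{equation}
is finite \'etale of degree at most $b$. Different points $\tau\in T_i$ give different closures $\overline{F_\tau}$.

\medskip\noindent
\textit{Step 2:} In this step, we show that $\cF_i\to Y_i$ is birational for all large $i$.

\medskip
Suppose that it is not birational for infinitely many $i$. For such $i$, a general point of $Y_i$ lies on at least two of the $F_\tau$. Take a general $\tau\in T_i$, with image $t\in T$, and set
\begin{align*}
\cG_t&:=\{(x,t',x')\mid x\in F_t\cap F_{t'},\ x'\in F_{t'}\}=(F_t\times_X\cF)\times_T\cF,\\
\cG_\tau&:=\{(y,\tau',y')\mid y\in F_\tau\cap F_{\tau'},\ y'\in F_{\tau'}\}=(F_\tau\times_{Y_i}\cF_i)\times_{T_i}\cF_i.
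\end{align*}
The scheme $F_\tau\times_{Y_i}\cF_i$ is open and closed in $F_\tau\times_X\cF$. Together with~\eqref{eq-etale}, this shows that $\cG_\tau\to\cG_t$ is finite \'etale, with fibers of cardinality at most $b^2$.

Choose an irreducible component $Q$ of $F_\tau\times_{Y_i}\cF_i$ that dominates $F_\tau$ and is not contained in $\{\tau'=\tau\}$. Then $Q\times_{T_i}\cF_i$ is an irreducible component of $\cG_\tau$. Let $S\subseteq Y_i$ be the closure of its image under the projection to $y'$. The variety $S$ contains $F_\tau$ and some other $F_{\tau'}$, so $\dim S>d$.

We bound the degree of $S$. The variety $f_i(S)$ is the closure of the image of an irreducible component of $\cG_t$. The $\cG_t$ form a single family of finite type, so $\deg f_i(S)$ is bounded independently of $i$ and $\tau$. For the same reason, there is a constant $b'$ such that every fiber of the projection $\cG_t\to X$ to $x'$ has at most $b'$ connected components. The preimage of such a fiber in $\cG_\tau$ has at most $b'b^2$ connected components, and $y'$ is constant on each of them. Thus $\deg(S/f_i(S))\leq b'b^2$.

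As $\tau$ varies, the varieties $S$ have dense union. This contradicts the maximality of $d$.

\medskip\noindent
\textit{Step 3:} In this step, we verify the two properties.

\medskip
By Step 2, we may assume that all $\cF_i\to Y_i$ are birational. Then $\cF\to X$ is generically finite. Let $X'$ be the normalization of $X$ in $\CC(\cF)$. Let $Z$ be a smooth projective compactification of $T$, and let $Z_i$ be its normalization in $\CC(T_i)$. Property (1) follows from~\eqref{eq-etale}.

Suppose that (2) fails for some $k$. For a curve $\ell\subset Z_i$ of degree at most $k$ that meets $T_i$, consider its preimage in $\cF_i$. We discard the curves for which this preimage misses the open set where both $\cF_i\to Y_i$ and $\cF\to X'$ are local isomorphisms. The remaining curves give $(d+1)$-dimensional subvarieties $S\subseteq Y_i$ with dense union.

The image of $\ell$ in $Z$ lies in a bounded family. Hence so does the image of $S$ in $X'$, and $S$ has degree at most $bk$ over this image. So $\deg S$ is bounded, which again contradicts the maximality of $d$.
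\end{proof}

\begin{proposition}\label{prop-relations}
In Proposition~\ref{prop-fibration}, assume that $(X,D)$ is of Calabi-Yau type, that $\deg f_i\to\infty$ and that $\exc(f_i)\to0$. Then $X'\to X$ is effective.

Let $\Pi'\leqslant\Pi$ be the subgroup corresponding to $X'$ and write $\pr(X',D_{X'})=\Pi'/N'$. For every $\gamma\in N'$, the proportion of sheets of $\bar Y_i\to X'$ that are moved by $\gamma$ tends to zero.
\end{proposition}

\begin{proof}
By~\eqref{eq-exc}, the cover $X'\to X$ has excess zero. Set
$$n_i:=\deg(\bar Y_i/X')=\deg(Z_i/Z),\qquad D_i:=D_{\bar Y_i}.$$
We have $n_i\to\infty$, so $\dim Z>0$. Again by~\eqref{eq-exc},
\begin{equation}\label{eq-negative}
\deg D_i^-=o(n_i).
\end{equation}
We call a prime divisor on $\bar Y_i$ or $X'$ \textit{horizontal} if it dominates $Z$, and \textit{vertical} otherwise. The cover $\bar Y_i\to X'$ is induced by base change from $Z$, so it is unramified along horizontal divisors. In particular, these have non-negative coefficients in $D_i$. Let $D_i^v$ be the vertical part of $D_i$.

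\medskip\noindent
\textit{Step 1:} In this step, we show that
\begin{equation}\label{eq-vertical}
\sum_{E\ \text{vertical}}|\coeff_ED_i|\cdot\deg E=o(n_i).
\end{equation}

Let $\tilde Z_i\to Z_i$ be a resolution. The map $g_i\colon\bar Y_i\dashrightarrow\tilde Z_i$ is defined in codimension one. Let $\omega$ be a nonzero rational form of top degree on $\tilde Z_i$, with divisor $K_i$. At a general point of a prime divisor $E\subset\bar Y_i$, the form $g_i^*\omega$ is the product of a local equation of $g_i^*K_i$ and the pullback $\sigma$ of a regular top form.

We apply~\eqref{eq-order} to $\sigma$. Since $\sigma$ is regular, we have $\ord_E\varphi_I\geq1$ and $\ord_E\psi_J\geq0$. For horizontal $E$, this gives $v_E(\sigma)\geq0$. For vertical $E$, the restriction of $\sigma$ to $E$ vanishes, so $\ord_E\psi_J\geq1$ as well. By~\eqref{eq-coeff}, this gives $v_E(\sigma)\geq\coeff_ED_i$. Hence
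$$\dv_D(g_i^*\omega)\geq g_i^*K_i+D_i^v.$$

Let $C_i\subseteq\bar Y_i$ be the preimage of the intersection of $n-1$ general members of $|H|$. It is a smooth irreducible curve along which $g_i$ is defined. Lemma~\ref{lem-forms} yields
$$-K_i\cdot g_{i*}C_i\geq\deg D_i^v.$$
On the other hand, $A\cdot g_{i*}C_i=\lambda n_i$ for a constant $\lambda$ that does not depend on $i$.

Suppose that $\deg D_i^v\geq\theta n_i$ for some $\theta>0$ and infinitely many $i$. By Theorem~\ref{thm-MM}, a general point of $Z_i$ lies on a curve of $A$-degree at most $2\lambda\dim Z/\theta$. This contradicts Proposition~\ref{prop-fibration}(2). So $\limsup\deg D_i^v/n_i\leq0$, and~\eqref{eq-vertical} follows from~\eqref{eq-negative}.

\medskip\noindent
\textit{Step 2:} In this step, we count the moved sheets.

\medskip
The elements of $\Pi'$ that move $o(n_i)$ sheets form a normal subgroup. So it suffices to treat the normal generators $\gamma_P^{m}$ of $N'$. Here $P\subset X'$ is a prime divisor with $a:=1-\coeff_PD_{X'}>0$, and $m=\lfloor1/a\rfloor$.

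If $P$ is horizontal, then $\gamma_P$ acts trivially. Let $P$ be vertical. There is $\kappa>0$ such that $e\leq\kappa|1-ea|$ for all positive integers $e\neq m$. The number of sheets moved by $\gamma_P^m$ is therefore at most
$$\sum_{E\to P,\ e_E\neq m}e_E\deg(E/P)\ \leq\ \kappa\sum_{E\to P}|\coeff_ED_i|\cdot\deg E,$$
where $e_E$ is the ramification index over $X'$. By~\eqref{eq-vertical}, this is $o(n_i)$.
\end{proof}

\section{Fundamental Groups under Effective Covers}

For an effective cover $X'\to X$, the inclusion $\Pi'\leqslant\Pi$ need not induce a homomorphism of orbifold fundamental groups. In this section, we show that the relations of $(X,D)$ still hold in $\pr(X',D_{X'})$ up to finite index. The first lemma turns the inequality that defines effective covers into a divisibility.

\begin{lemma}\label{lem-eigenvalues}
Let $(X,D)$ be of Calabi-Yau type. Let $W\to X$ be a Galois cover with group $G$ that is \'etale over $U$. Let $W^\circ$ be the complement in $W_{\rm reg}$ of the preimage of $\lfloor D\rfloor$, and let $V\subseteq H^1(W^\circ,\CC)$ be a subrepresentation.

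Assume that for every $P$ with $a_P>0$, all eigenvalues of $\gamma_P$ on $V$ have order at most $m_P$. Then $\gamma_P^{m_P}$ acts trivially on $V$ for every such $P$.
\end{lemma}

\begin{proof}
We may assume that $V$ is irreducible. By~\cite{Del71}, we have $H^1(W^\circ,\CC)=F^1+\overline{F^1}$. Here $F^1$ is the $G$-stable space of regular one-forms on $W^\circ$ with logarithmic poles at infinity. So $V$ or its complex conjugate is isomorphic to a subrepresentation of $F^1$. Neither the hypothesis nor the conclusion changes under conjugation, so we assume $V\subseteq F^1$.

We claim that $\dv_D(\sigma)\geq0$ for every nonzero $\sigma\in V$. Let $E\subset W$ be a prime divisor over $P$ and set $e:=e_E$. If $a_P=0$, then $v_E(\sigma)\geq0$, because $\sigma$ has at most a logarithmic pole along $E$.

Let $a_P>0$. The inertia group of $E$ is cyclic of order $e$. It acts on the coordinate $x$ by roots of unity and fixes the $y_j$. It is generated by a conjugate of $\gamma_P$, and it is trivial if $P$ meets $U$. It suffices to treat an eigenvector
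$$\sigma=\varphi\,\frac{dx}x+\sum_j\psi_j\,dy_j\in V,$$
whose eigenvalue has order $o\leq m_P$. All exponents of $x$ in $\varphi$ are multiples of $e/o$. They are positive, since $\sigma$ is regular along $E$. Hence
\begin{equation}\label{eq-eigen}
\ord_E\varphi\geq\frac eo\geq\frac e{m_P}\geq ea_P.
\end{equation}
The $\psi_j$ are regular, so the claim follows from~\eqref{eq-order}.

Now suppose that for some $E$ there is an eigenvector $\sigma$ for which $o$ does not divide $m_P$. Then $1<o<m_P$. Since $o>1$, all $\psi_j$ vanish along $E$. Since $o<m_P$, the middle inequality in~\eqref{eq-eigen} is strict. Thus $v_E(\sigma)>0$. So $\dv_D(\sigma)$ is effective and nonzero, which contradicts Lemma~\ref{lem-forms}.
\end{proof}

\begin{proposition}\label{prop-descent}
Let $(X,D)$ be admissible and let $X'\to X$ be an effective cover, corresponding to $\Pi'\leqslant\Pi$. Write $\pr(X',D_{X'})=\Pi'/N'$ and set
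$$M:=\bigcap_{g\in\Pi}gN'g^{-1}.$$
Then $N\cap M$ has finite index in $N$.
\end{proposition}

\begin{proof}
The pair $(X',D_{X'})$ is admissible. By Theorem~\ref{thm-groups}, there is a subgroup $N'\leqslant\Pi''\leqslant\Pi'$ of finite index in $\Pi'$ such that $\Pi''/N'$ is torsion-free and nilpotent. It defines an orbifold cover $X''$ of $(X',D_{X'})$. In particular, $X''\to X$ is effective.

Let $\Pi_0$ be the normal core of $\Pi''$ in $\Pi$, and let $W\to X$ be the corresponding Galois cover. Set $\Gamma:=\Pi/M$ and $\Gamma_0:=\Pi_0/M$. We have an embedding
\begin{equation}\label{eq-product}
\Gamma_0\hookrightarrow\prod_{g\Pi''\in\Pi/\Pi''}g\Pi''g^{-1}/gN'g^{-1}.
\end{equation}
It is equivariant for the conjugation action of $\Pi$, which permutes the factors. So $\Gamma_0$ is finitely generated, torsion-free and nilpotent. Let $\mathfrak n$ be its Malcev Lie algebra.

Fix $P$ with $a_P>0$. Let $e$ be the length of the cycle of $\gamma_P$ through a coset $g\Pi''$. Since $X''\to X$ is effective, $e\leq m_P$. The element $g^{-1}\gamma_P^eg\in\Pi''$ is a power of a meridian around a divisor of $X'$ whose coefficient in $D_{X'}$ is less than one. It has finite order modulo $N'$, so it lies in $N'$. This holds for every coset in the cycle. Hence $\gamma_P^e$ acts trivially on the factors of~\eqref{eq-product} that belong to the cycle. We obtain two facts:
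\begin{enumerate}
\item all eigenvalues of $\gamma_P$ on $\mathfrak n$ have order at most $m_P$, and
\item $\gamma_P$ has finite order in $\Gamma$.
\end{enumerate}

By (2), the meridians around the divisors of $W$ over $P$ are trivial in the torsion-free group $\Gamma_0$. Thus $\Pi_0\to\Gamma_0$ factors through $\pi_1(W^\circ)$, with $W^\circ$ as in Lemma~\ref{lem-eigenvalues}. This gives a subrepresentation
$${\rm Hom}(\mathfrak n/[\mathfrak n,\mathfrak n],\CC)={\rm Hom}(\Gamma_0,\CC)\subseteq H^1(W^\circ,\CC).$$
By (1) and Lemma~\ref{lem-eigenvalues}, each $\gamma_P^{m_P}$ acts trivially on $\mathfrak n/[\mathfrak n,\mathfrak n]$. Its action on $\mathfrak n$ is then unipotent and of finite order, hence trivial. So $\gamma_P^{m_P}$ defines a torsion element of the centralizer $K$ of $\Gamma_0$ in $\Gamma$.

The group $K$ is normal in $\Gamma$. It is finitely generated, being a subgroup of a finitely generated virtually nilpotent group. Its center contains $K\cap\Gamma_0$ and so has finite index. By Schur's theorem, $[K,K]$ is finite. Therefore the torsion elements of $K$ form a finite subgroup, which is normal in $\Gamma$. This subgroup contains the image of $N$.
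\end{proof}

\section{Effective Covers and Coregularity}

In this section, we prove Theorems~\ref{thm-main}, \ref{thm-finite} and~\ref{thm-coreg}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that the statement fails for some $\eta$. Then there are covers $f_i\colon Y_i\to X$, \'etale over $U$, with $\exc(f_i)\leq1/i$, such that more than $\eta\deg f_i$ sheets lie in $\Lambda$-orbits with more than $i$ elements. In particular $\deg f_i\to\infty$. We apply Propositions~\ref{prop-fibration} and~\ref{prop-relations}, and we define $M$ as in Proposition~\ref{prop-descent}.

The set of sheets of $\bar Y_i\to X$ is the $\Pi$-set induced from the $\Pi'$-set of sheets of $\bar Y_i\to X'$. An element $\gamma\in M$ preserves the part over each coset $g\Pi'$ and acts there as $g^{-1}\gamma g\in N'$. By Proposition~\ref{prop-relations}, the proportion of sheets of $\bar Y_i\to X$ moved by $\gamma$ tends to zero.

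By hypothesis, $\Lambda\cap N$ has finite index in $\Lambda$. By Proposition~\ref{prop-descent}, the subgroup $\Lambda\cap M$ then has finite index $k$ in $\Lambda$. So it is finitely generated, and the proportion of sheets of $\bar Y_i\to X$ fixed by all of $\Lambda\cap M$ tends to one.

The $\Lambda$-orbit of such a sheet has at most $k$ elements. The sheets of $Y_i$ above it lie in orbits with at most $bk$ elements. For large $i$, this contradicts the choice of $f_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Assume (1). We apply Theorem~\ref{thm-main} with $\Lambda=\Pi$ and $\eta=\frac12$. Since $\Pi$ is transitive on the sheets, we obtain (2). A finitely generated group has finitely many subgroups of each index, so (2) implies (3).

By Theorem~\ref{thm-groups}, the finitely generated group $\pr(X,D)$ is residually finite. If it is infinite, there are orbifold covers of arbitrarily large degree. These are effective, so (3) implies (1).
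\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-coreg}]
By Theorem~\ref{thm-groups}, there is a normal subgroup $N\leqslant\Pi_0\leqslant\Pi$ of finite index with $\Pi_0/N\simeq\ZZ^r$ and $r\leq2c$. Let $W\to X$ be the corresponding Galois cover, with group $G$. The meridians on $W$ have finite order modulo $N$, so they lie in $N$. Conversely, every conjugate of $\gamma_P^{m_P}$ is a power of a meridian on $W$. Hence $\pi_1(W_{\rm reg})=\Pi_0/N$.

The pair $(W,D_W)$ is klt, so $W$ has rational singularities. Therefore the Albanese map of a resolution $\tilde W$ descends to a morphism $W\to\mathcal A$, see~\cite[Lemma~8.1]{Kaw85}. The classes of the exceptional divisors of $\tilde W\to W$ are linearly independent, so $H^1(\tilde W,\QQ)\simeq H^1(W_{\rm reg},\QQ)$. It follows that $\dim\mathcal A=r/2\leq c$ and that $\pi_1(W_{\rm reg})\to\pi_1(\mathcal A)$ is injective.

The group $G$ acts on $\mathcal A$. Let $X\to Z$ be the contraction in the Stein factorization of $X\to\mathcal A/G$, and let $F$ be its general fiber. Let $\Lambda\leqslant\Pi$ be the image of $\pi_1(F\cap U)$. It is finitely generated. It is also normal, since $U\to Z$ is topologically locally trivial over a dense open subset. Each component of the preimage of $F$ in $W$ maps to a point of $\mathcal A$. So $\Lambda\cap\Pi_0\leqslant N$, and $\Lambda$ has finite image in $\pr(X,D)$.

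Let $Y\to X$ be an effective cover. The $\Lambda$-orbits on its sheets correspond to the $\deg(V/Z)$ components of the general fiber of $Y\to Z$. As $\Lambda$ is normal, they all have the same size. Theorem~\ref{thm-main} with $\eta=\frac12$ bounds this size. If $c=0$, then $Z$ is a point, and the last assertion follows.
\end{proof}

\section{Uniform Bounds}

We first give three examples. The first shows that the covers $V\to Z$ in Theorem~\ref{thm-coreg} cannot be replaced by orbifold covers.

\begin{example}\label{ex-thurston}
Let $(X,D)=(\PP^1,\frac12p_1+\frac23p_2+\frac56p_3)$. An oriented triangulation of the sphere with $k$ triangles defines a cover of degree $6k$. The ramification indices over $p_1$ and $p_2$ are $2$ and $3$, and those over $p_3$ are the valences of the vertices. So the cover is effective if all valences are at most six. By~\cite{Thu98}, the number of these triangulations with at most $k$ triangles grows like $k^{10}$.

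The crystallographic group $\pr(X,D)$ has $O(k^3)$ subgroups of index at most $6k$. Each of them gives an elliptic curve, or $\PP^1$ with at most four boundary points. Such a pair has a bounded number of effective covers of degree at most $b$. Hence, for every $b$, most effective covers of $(X,D)$ have no map of degree at most $b$ to an orbifold cover.
\end{example}

The second shows that Theorem~\ref{thm-finite} needs its hypothesis. It rests on the difference between classical and non-classical multiple fibers, studied by Campana~\cite{Cam05}.

\begin{example}\label{ex-big}
In each of four fibers of a Hirzebruch surface $\mathbb F_k$, blow up a point and then the node of the resulting fiber. We obtain $X\to\PP^1$ with four fibers $C_j+2E_j+C_j'$. Set $D:=\frac23\sum_j(C_j+C_j')$. The pair $(X,D)$ is log smooth and klt, and $-(K_X+D)$ is big for large $k$.

The group $\pr(X,D)$ is generated by loops $\gamma_j$ around the four fibers. The curve $E_j$ imposes $\gamma_j^2=1$, and $C_j$ imposes $\gamma_j^3=1$. So the group is trivial.

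Let $\mathcal E\to\PP^1$ be the double cover branched at the four points, and compose it with any isogeny of $\mathcal E$. The normalized base change of $X$ has ramification index $2$ along $D$ and is unramified along all other divisors. This gives effective covers of unbounded degree.
\end{example}

The third shows that the constant in Theorem~\ref{thm-uniform} must depend on $\epsilon$.

\begin{example}
For $m\geq4$, the pair
$$\Big(\PP^1,\ \tfrac{m-1}m\{0\}+\tfrac m{m+1}\{\infty\}+\big(\tfrac1m+\tfrac1{m+1}\big)\{1\}\Big)$$
is klt Calabi-Yau, and its orbifold fundamental group is trivial. The map $z\mapsto z^m$ is an effective cover.
\end{example}

For the proof of Theorem~\ref{thm-uniform}, we need the following results.

\begin{theorem}\label{thm-inputs}
Let $(X,D)$ be a klt Calabi-Yau pair of dimension $n$.
\begin{enumerate}
\item If $(X,D)$ is $\epsilon$-lc and $X$ is rationally connected, then $X$ is isomorphic in codimension one to a member of a bounded family that depends only on $n$ and $\epsilon$ \cite{Bir23}.
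\item There is a finite quasi-\'etale cover of $(X,D)$ of the form $(F,D_F)\times Y$, where $F$ is rationally connected and $K_Y\equiv0$ \cite{MW21}.
\item If the coefficients of $D$ lie in a DCC set $I$, then $(X,D)$ is $\epsilon$-lc for some $\epsilon=\epsilon(n,I)>0$ \cite[Lemma~2.48]{Bir19}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
By Theorem~\ref{thm-inputs}(3), it suffices to treat $\epsilon$-lc pairs. We may assume that $\pr(X,D)$ is finite.

\medskip\noindent
\textit{Case 1:} The variety $X$ is rationally connected.

\medskip
Let $S$ be the reduced sum of the components of $D$ with coefficient at least $\frac12$. Every effective cover is \'etale over $X_{\rm reg}\setminus S$. So the effective covers and the group $\pr(X,D)$ are determined by the following data: the group $\pi_1(X_{\rm reg}\setminus S)$, the conjugacy classes of the meridians $\gamma_P$ for $P\subseteq S$, and the numbers $m_P\leq1/\epsilon$.

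These data do not change under isomorphisms in codimension one. By Theorem~\ref{thm-inputs}(1), we may assume that $X$ carries a very ample divisor $H$ with $H^n$ bounded. Adjunction on a general curve section gives
$$S\cdot H^{n-1}\leq2D\cdot H^{n-1}=-2K_X\cdot H^{n-1}\leq2(n-1)H^n+4.$$
Hence the pairs $(X,S)$ form a bounded family. By~\cite{Ver76}, the pairs $(X_{\rm reg},S\cap X_{\rm reg})$ have finitely many topological types. So there are finitely many possibilities for the data above. Theorem~\ref{thm-finite} bounds the degree for each possibility with finite orbifold fundamental group. We let $C(n,\epsilon)$ be the largest of these bounds in dimensions at most $n$.

\medskip\noindent
\textit{Case 2:} The general case.

\medskip
Let $X'=F\times Y\to X$ be the cover from Theorem~\ref{thm-inputs}(2), and let $k$ be its degree. The pair $(F,D_F)$ is $\epsilon$-lc and Calabi-Yau. The product $\pr(F,D_F)\times\pi_1(Y_{\rm reg})$ is a subgroup of index $k$ in $\pr(X,D)$, so both factors are finite.

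Let $V\to X$ be an effective cover. Its normalized base change to $X'$ has at most $k$ components, and their degrees over $X'$ add up to $\deg(V/X)$. Each component is an effective cover of $(X',D_{X'})$. It is therefore given by a transitive action of
$$\pi_1(F_{\rm reg}\setminus\supp D_F)\times\pi_1(Y_{\rm reg}).$$
The orbits of the first factor are effective covers of $(F,D_F)$. By Case 1, each has at most $C(n,\epsilon)$ elements. The second factor permutes these orbits transitively. We conclude that
$$\deg(V/X)\leq k\cdot C(n,\epsilon)\cdot|\pi_1(Y_{\rm reg})|\leq C(n,\epsilon)\cdot|\pr(X,D)|.$$
\end{proof}

\begin{thebibliography}{FGSW26}

\bibitem[BF24]{BF24} L.~Braun and F.~Figueroa. Fundamental groups, coregularity, and low dimensional klt Calabi-Yau pairs. arXiv preprint, January 2024.

\bibitem[BF26]{BF26} L.~Braun and F.~Figueroa. Fundamental groups and coregularity: klt pairs with trivial and nef log-anticanonical class. arXiv:2610.21358, 2026.

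\bibitem[Bir19]{Bir19} C.~Birkar. Anti-pluricanonical systems on Fano varieties. \emph{Ann. of Math.} 190 (2019), 345--463.

\bibitem[Bir21]{Bir21} C.~Birkar. Singularities of linear systems and boundedness of Fano varieties. \emph{Ann. of Math.} 193 (2021), 347--405.

\bibitem[Bir23]{Bir23} C.~Birkar. Singularities on Fano fibrations and beyond. arXiv:2305.18770, 2023.

\bibitem[Cam94]{Cam94} F.~Campana. Remarques sur le rev\^etement universel des vari\'et\'es k\"ahl\'eriennes compactes. \emph{Bull. Soc. Math. France} 122 (1994), 255--284.

\bibitem[Cam05]{Cam05} F.~Campana. Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques. \emph{Manuscripta Math.} 117 (2005), 429--461.

\bibitem[CP19]{CP19} F.~Campana and M.~P\u aun. Foliations with positive slopes and birational stability of orbifold cotangent bundles. \emph{Publ. Math. IH\'ES} 129 (2019), 1--49.

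\bibitem[Del71]{Del71} P.~Deligne. Th\'eorie de Hodge, II. \emph{Publ. Math. IH\'ES} 40 (1971), 5--57.

\bibitem[FGSW26]{FGSW26} X.~Fu, B.~Guo, J.~Song, and J.~Wang. Fundamental groups of Calabi-Yau spaces. arXiv:2610.09269, 2026.

\bibitem[FS26]{FS26} X.~Fu and J.~Song. Twisted K\"ahler-Einstein metrics and orbifold fundamental groups for log canonical pairs. arXiv:2612.04996, 2026.

\bibitem[GT90]{GT90} R.~Guralnick and J.~Thompson. Finite groups of genus zero. \emph{J. Algebra} 131 (1990), 303--341.

\bibitem[Gue26]{Gue26} H.~Guenancia. Irreducible log Calabi-Yau pairs. arXiv:2612.26317, 2026.

\bibitem[Kaw85]{Kaw85} Y.~Kawamata. Minimal models and the Kodaira dimension of algebraic fiber spaces. \emph{J. Reine Angew. Math.} 363 (1985), 1--46.

\bibitem[Kol93]{Kol93} J.~Koll\'ar. Shafarevich maps and plurigenera of algebraic varieties. \emph{Invent. Math.} 113 (1993), 177--215.

\bibitem[Kol96]{Kol96} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

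\bibitem[MM86]{MM86} Y.~Miyaoka and S.~Mori. A numerical criterion for uniruledness. \emph{Ann. of Math.} 124 (1986), 65--69.

\bibitem[MW21]{MW21} S.~Matsumura and J.~Wang. Structure theorem for projective klt pairs with nef anti-canonical divisor. arXiv:2105.14308, 2021.

\bibitem[Thu98]{Thu98} W.~Thurston. Shapes of polyhedra and triangulations of the sphere. \emph{Geom. Topol. Monogr.} 1 (1998), 511--549.

\bibitem[Ver76]{Ver76} J.-L.~Verdier. Stratifications de Whitney et th\'eor\`eme de Bertini-Sard. \emph{Invent. Math.} 36 (1976), 295--312.

\end{thebibliography}

\end{document}
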